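\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\n}{\mathfrak n}
\newcommand{\vac}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}
\title[Regularity of $D_{m,k}$ in positive characteristic]{Regularity of the vertex operator superalgebras $D_{m,k}$ in positive characteristic}
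\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all integers $m\ge1$ and $k\ge0$, Adamovi\'c constructed a regular vertex operator (super)algebra $D_{m,k}$ with two generators. We prove that it is regular over a field of characteristic $p$ if and only if $p\nmid mk+2$ and, when $m\ge2$, $p\equiv\pm1\pmod{m+2}$. In this case we classify the irreducible modules. At all other primes, no M\"obius integral model of $D_{m,k}$, however ramified, has regular reduction.
\end{abstract}
\maketitle

\section{Introduction}

Regularity, that is, complete reducibility of all weak modules, is the strongest of the usual finiteness conditions on a vertex operator (super)algebra. Over $\C$ it is known for the familiar lattice, affine and Virasoro algebras \cite{DLM}, and for large classes of orbifolds, cosets and $W$--algebras (cf.\ \cite{CM}, \cite{CKLR}, \cite{Mc3}).

Many of these algebras have integral forms (cf.\ \cite{B}, \cite{DG}, \cite{Mc1}), so one can ask at which primes regularity survives. In positive characteristic, rationality of the Virasoro algebra of rank $\frac12$ was proved in \cite{DR}. Lattice algebras were studied in \cite{MZ}, \cite{GL}, and affine and Virasoro algebras in \cite{JLM}, \cite{G1}. Irreducibility of affine Weyl modules is well understood for the basic representations (cf.\ \cite{DKK}, \cite{BK}). At higher levels, Lai \cite{La} found many reducible Weyl modules for primes which are not small.

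We answer the question for the algebras $D_{m,k}$ of rank $\frac{3m}{m+2}$ introduced by Adamovi\'c \cite{A}. This family contains the affine algebra $L(m,0)=D_{m,0}$, the unitary $N=2$ minimal model $D_{m,1}$ and the lattice algebra $F_{k+2}=D_{1,k}$. The main theorem of \cite{A} says that, for integers $m\ge1$ and $k\ge0$, the complex algebra $D_{m,k}$ is regular and has $\frac12(m+1)(mk+2)$ irreducible modules.

The two generators define a $\Z$--form, and hence an algebra $D_{m,k}(\F)$ over every field $\F$. Let $\operatorname{char}\F=p>0$. Our main result (cf.\ Theorem \ref{main}) is that $D_{m,k}(\F)$ is regular if and only if
\begin{equation}\label{good}
p\nmid mk+2,\qquad\text{and}\qquad p\equiv\pm1\pmod{m+2}\ \text{ when } m\ge2 .
\end{equation}
The number of irreducible modules is then the same as over $\C$. The answer does not depend on the choice of integral form: if (\ref{good}) fails, no model of $D_{m,k}$ in the sense of Definition \ref{model} has regular reduction at $p$. For $m\ne1,2,4$ this excludes a set of primes of positive density.

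Necessity rests on a general result (cf.\ Section \ref{bad}): a model with regular reduction forces the four-point functions to have $p$--adically bounded coefficients. Its proof adapts the finiteness arguments of \cite{Li}, \cite{Bu} and \cite{H}. Integrality of intertwining operators for the standard forms was studied in \cite{Mc2}, and conformal blocks in positive characteristic in \cite{G2}.

For sufficiency we first treat $k=0$, by a determinant calculation and the monomial bases of Feigin and Stoyanovsky (cf.\ Sections \ref{weyl} and \ref{affine}). As in \cite{A} and \cite{FST}, we pass to general $k$ by tensoring with $F_{-k}$. The argument of \cite{A} needs $F_{-k}$ to be regular, which cannot be used when $p\mid k$. We replace it by a subquotient construction (cf.\ Sections \ref{def} and \ref{general}).

\section{Lattice and affine vertex algebras over a ring}\label{prelim}

Throughout, $p$ is a prime, $\nu$ is the $p$--adic valuation, $R=\Z_{(p)}$, and $\F$ is a field of characteristic $p$. We fix $m\ge1$ and put $\kappa=m+2$.

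Vertex superalgebras and weak modules over a commutative ring are defined by the Jacobi identity. Modules are $\Z/2\Z$--graded and are counted up to parity. We write $a(z)=\sum a_nz^{-n-1}$ for the vertex operator of $a$.

Let $A=\bigoplus_{n\in\frac12\Z_{\ge0}}A_n$ be a vertex superalgebra in which $\vac$ spans $A_0$ and every $A_n$ is finitely generated. A module is \emph{graded} if it has a grading by a coset of $\frac12\Z$ for which $a_n$ has degree $\wt a-n-1$. Over a field, it is \emph{ordinary} if it admits such a grading which is bounded below and has finite-dimensional components. As in \cite{DLM}, $A$ is \emph{regular} if every weak module is a direct sum of irreducible ordinary modules. Put
\begin{align*}
C_2(A)&=\operatorname{span}\{a_{-n}b\mid n\ge2\},\\
C_1(M)&=\operatorname{span}\{a_{-n}u\mid n\ge1,\ \wt a>0,\ u\in M\}.
\end{align*}
The next lemma is a weak form of the spanning theorem of \cite{Bu} (see also \cite{G2}).

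\begin{lemma}\label{finite}
Assume that $A_n\subset C_2(A)$ for large $n$. Let $M$ be a finitely generated graded $A$--module. Then $M$ is bounded below, its components are finitely generated over the base ring, and $M_n\subset C_1(M)$ for large $n$.
\end{lemma}
{\em Proof.} We may assume that one homogeneous vector $w$ generates $M$. Filter $M$ by the spans of the vectors $b^1_{n_1}\cdots b^r_{n_r}w$ with $\sum\wt b^i\le s$. By the commutator and iterate formulas, on $\operatorname{gr}M$ the modes commute up to sign, $C_2(A)$ acts as zero, and $(a_{-1}b)(z)=a(z)b(z)$.

Choose finitely many homogeneous $a^i$ spanning $A_{>0}$ modulo $C_2(A)$. For large $n$ the mode $a^i_n$ kills $w$, and hence all of $\operatorname{gr}M$. So $a^i(z)$ acts on $\operatorname{gr}M$ as a Laurent series, and this series is nilpotent. Its leading coefficient generates a nilpotent ideal. Passing to the quotient and repeating, we see that every coefficient is nilpotent. Thus only finitely many monomials in the $a^i_n$, $n\ge0$, act nontrivially. The remaining modes have positive degree, and there are finitely many in each degree. The three assertions follow. \qed

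\medskip
Let $\Lambda$ be an integral lattice, possibly degenerate. Set
$$E^-(\alpha,z)=\exp\sum_{n>0}\frac{\alpha(-n)}nz^n,\qquad E^+(\alpha,z)=\exp\sum_{n>0}\frac{\alpha(n)}{-n}z^{-n}.$$
Let $\pi(\Lambda)$ be the polynomial ring on the nonconstant coefficients of the $E^-(\alpha,z)$, where $\alpha$ runs through a basis. Let $\Z\{\Lambda\}$ be the twisted group ring, in which
$$e_\alpha e_\beta=(-1)^{\la\alpha,\beta\ra+\la\alpha,\alpha\ra\la\beta,\beta\ra}e_\beta e_\alpha .$$
Then $V_\Lambda(\Z)=\pi(\Lambda)\otimes\Z\{\Lambda\}$ is a vertex superalgebra, and the vertex operator of $e_\alpha$ is $E^-(\alpha,z)E^+(\alpha,z)e_\alpha z^\alpha$ (cf.\ \cite{B}, \cite{DG}, \cite{Mc1}). In its contravariant form the $e_\alpha$ are orthonormal and $\alpha(n)$ is adjoint to $\alpha(-n)$. We write $V_\Lambda(S)$ for the base change to a ring $S$, and $F_n(S)$ if $\Lambda$ is generated by a vector of norm $n$.

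For $r\in R$ we have $E^\pm(r\alpha,z)=E^\pm(\alpha,z)^r$ and $\binom rn\in R$. So $\pi(\mathfrak a)$ is defined for every free $R$--module $\mathfrak a$, independently of a basis, and direct sums go to tensor products. We abbreviate $\pi(R\gamma)$ to $\pi(\gamma)$.

\begin{lemma}\label{fock}
Assume that $N=\la\gamma,\gamma\ra$ is a positive integer prime to $p$.
\begin{enumerate}
\item The contravariant form on $\pi(\gamma)$ is unimodular.
\item Let $P$ be an $R$--submodule of a direct sum of rational Fock modules, stable under the coefficients of $E^\pm(\gamma,z)$. Then $P=\pi(\gamma)\otimes\Omega$, where $\Omega$ is the set of vacuum vectors in $P$.
\item Let $\Omega=\bigoplus_{c\in\Z}\Omega_c$ be an $\F$--space with a bijection $T$ of degree $N$. On $\pi(\gamma)\otimes\Omega_c$ put
$$G^\pm(z)=E^-(\pm\gamma,z)E^+(\pm\gamma,z)T^{\pm1}z^{\pm c}.$$
A subspace which is stable under the modes of $G^\pm$ and contains $u\in\Omega_c$ contains $\pi(\gamma)\otimes u$. Moreover,
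$$\Omega_c=\{u\in\pi(\gamma)\otimes\Omega\mid G^+(z)u=O(z^{c}),\ G^-(z)u=O(z^{-c})\}.$$
\end{enumerate}
\end{lemma}
{\em Proof.} (1) Both $\pi(\gamma)$ and $\pi(\gamma/N)$ are copies of the ring of symmetric functions, and the form pairs them by the Hall inner product. These two rings coincide.

(2) Write $u\in P$ as $\sum b_i\otimes u_i$ in a homogeneous basis $b_i$ of $\pi(\gamma)$. If $b_i$ has maximal degree in this sum, the adjoint of multiplication by the dual basis element sends $u$ to $u_i$. Hence $u_i\in P$, and we continue with $u-b_i\otimes u_i$.

(3) Taking leading coefficients, we obtain $T^{-r}u$ from $u$. The series $G^+(z_1)\cdots G^+(z_r)T^{-r}u$ is a nonzero Laurent polynomial times $\prod_iE^-(\gamma,z_i)u$. This gives the first claim. For $0\ne u\in\pi(\gamma)\otimes\Omega_d$, the order of $G^\pm(z)u$ is at most $\pm d$, with equality exactly when $E^+(\gamma,z)u=u$. By (1), this means that $u\in\Omega_d$. The second claim follows. \qed

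\medskip
Let $e,f,h$ be the standard basis of $sl_2$. The Chevalley generators of $\widehat{sl_2}$ are $e_1=e(0)$, $f_1=f(0)$, $e_0=f(1)$, $f_0=e(-1)$. For $0\le j\le m$, let $L(m,j)$ be the irreducible module in characteristic zero with highest weight $(m-j)\Lambda_0+j\Lambda_1$ and highest weight vector $v_j$. We regard $h$ as a Heisenberg vector of norm $2m$. The embedding into a tensor product of $m$ level one modules gives (cf.\ \cite{LP})
\begin{equation}\label{LP}
e(z)^{m+1}=0,\qquad \frac{e(z)^m}{m!}=E^-(h,z)E^+(h,z)\,Tz^{h(0)},
\end{equation}
where $T$ is invertible and commutes with $h(n)$, $n\ne0$. The same holds with $f,-h,T^{-1}$ in place of $e,h,T$.

Let $\n$ be the $R$--span of $f(0)$ and $e(-n),h(-n),f(-n)$, $n\ge1$. Let $\U$ be the $R$--algebra generated by the divided powers of $f_0$ and $f_1$. Denote by $\U_e$ and $\U_f$ the divided power algebras on the $e(-n)\in\n$ and on the $f(-n)\in\n$, and put $\U_h=\pi(h)$. By the integral basis theorem of \cite{Ga}, \cite{Mi}, multiplication gives bijections
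\begin{equation}\label{PBW}
\U_f\otimes\U_h\otimes\U_e\cong\U\cong\U_e\otimes\U_h\otimes\U_f .
\end{equation}
The Weyl module $\Delta_j=\U v_j$ is stable under all divided powers of $e(n)$ and $f(n)$, and under the coefficients of $E^\pm(h,z)$. Its contravariant form, with $(v_j,v_j)=1$, takes values in $R$.

\begin{lemma}[cf.\ \cite{Mc1}]\label{gen}
If $p>m$, then $\Delta_j$ is generated from $v_j$ by the operators $e(n)$ and $f(n)$.
\end{lemma}
{\em Proof.} The $R$--module so generated is stable under the coefficients of $e(z)^r/r!$, because either $r!$ is a unit or $e(z)^r=0$. One of these coefficients is $e(n)^r/r!$ plus products of lower divided powers. Use induction on $r$, and argue in the same way for $f$. \qed

\section{The definition of $D_{m,k}(\F)$}\label{def}

Let $\Gamma_{m,k}$ be the lattice with basis $\gamma_1,\dots,\gamma_m$ and $\la\gamma_i,\gamma_j\ra=2\delta_{ij}+k$.

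\begin{definition}
Let $D_{m,k}(\Z)$ be the vertex subring of $V_{\Gamma_{m,k}}(\Z)$ generated by
$$X=e_{\gamma_1}+\dots+e_{\gamma_m},\qquad Y=e_{\gamma_1}^{-1}+\dots+e_{\gamma_m}^{-1}.$$
For a commutative ring $S$ put $D_{m,k}(S)=S\otimes D_{m,k}(\Z)$.
\end{definition}

By the lattice construction in \cite{A}, $D_{m,k}(\C)=D_{m,k}$ for $k\ge0$, and $X,Y$ are primary of weight $1+\frac k2$. For $k=0$ they are $e(-1)\vac$ and $f(-1)\vac$. We shall also use $D_{1,-1}=F_1$.

Let $l\in\Z$ and $\la\beta,\beta\ra=l$. The isometry $\gamma_i\mapsto\gamma_i+\beta$ induces a homomorphism
\begin{equation}\label{shift}
D_{m,k+l}(\Z)\to D_{m,k}(\Z)\otimes F_l(\Z),\qquad X\mapsto X\otimes e_\beta,\quad Y\mapsto\pm Y\otimes e_\beta^{-1}.
\end{equation}
For $l>0$ we embed $F_l$ into $V_{\Z^l}$ by $\beta=(1,\dots,1)$. Since this vector is primitive, the map remains injective over $\F$.

\begin{proposition}\label{subq}
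Let $l>0$. Every weak $D_{m,k}(\F)$--module $M$ is a subquotient of $N\otimes V_{\Z^l}(\F)$ for some weak $D_{m,k-l}(\F)$--module $N$.
\end{proposition}
{\em Proof.} Let $\la\beta',\beta'\ra=-l$. By (\ref{shift}), $N=M\otimes F_{-l}(\F)$ is a weak $D_{m,k-l}(\F)$--module. The vector $\epsilon=\beta'+\beta$ is primitive and isotropic. On $N\otimes F_l(\F)$ the generators of $D_{m,k}(\F)$ act as $X\otimes e_\epsilon$ and $Y\otimes e_\epsilon^{-1}$. Hence $M\otimes V_{\Z\epsilon}(\F)$ is a submodule.

The commutative vertex algebra $V_{\Z\epsilon}(\F)$ maps onto $\F$ by $e_\epsilon\mapsto1$, $E^-(\epsilon,z)\mapsto1$. The induced surjection $M\otimes V_{\Z\epsilon}(\F)\to M$ is a homomorphism of $D_{m,k}(\F)$--modules. \qed

\medskip
We call a graded module \emph{bigraded} if it has a second $\Z$--grading, the \emph{charge}, in which the modes of $X$ and $Y$ have degrees $1$ and $-1$.

\begin{lemma}\label{irr}
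Let $M$ be a bigraded ordinary $D_{m,k}(\F)$--module, generated by a vector $w$ which spans a bihomogeneous component. Assume that $M$ has a nondegenerate symmetric form for which different components are orthogonal and the modes of $X$ are adjoint, up to sign, to those of $Y$. Then $M$ is irreducible.
\end{lemma}
{\em Proof.} A nonzero bihomogeneous vector pairs nontrivially with $aw$ for some monomial $a$ in the modes. The adjoint of $a$ sends it to a nonzero multiple of $w$, so it generates $M$.

Order the bidegrees lexicographically. For arbitrary $u\ne0$, some monomial sends the highest component of $u$ to a nonzero vector in the lowest component of $M$. This monomial kills the other components of $u$. So $u$ generates $M$. \qed

\section{Primes without regular reduction}\label{bad}

Let $V=\bigoplus_{n\in\frac12\Z_{\ge0}}V_n$ be a regular vertex operator superalgebra over $\C$ with $V_0=\C\vac$. Let $K$ be a subfield of $\C$ with a real valuation extending $\nu$, and let $\cO$ be its valuation ring. The valuation need not be discrete.

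\begin{definition}\label{model}
A (M\"obius) model of $V$ at $p$ is a vertex $\cO$--subalgebra $A=\bigoplus A_n$, for some such $\cO$, which is stable under all $L(1)^r/r!$ and in which every $A_n$ is the $\cO$--span of a basis of $V_n$. It has regular reduction if $\bar A=A\otimes_\cO\F$ is regular for some extension $\F$ of the residue field.
\end{definition}

The divided powers of $L(1)$ are the structure which defines contragredient modules in characteristic $p$ (cf.\ \cite{B}, \cite{LM}). Since
$$e^{xL(1)}X(z)e^{-xL(1)}=(1-xz)^{-k-2}X\big(z/(1-xz)\big),$$
and similarly for $Y$, the algebra $D_{m,k}(R)$ is a model of $D_{m,k}$.

Let $M$ be a graded module for $A$ or $\bar A$ which is bounded below. On its full dual define
$$\la a(z)\xi,u\ra=\big\la\xi,\big(e^{zL(1)}(-1)^{L(0)+2L(0)^2}z^{-2L(0)}a\big)(z^{-1})u\big\ra .$$
The functionals $\xi$ for which every $a(z)\xi$ is a Laurent series form a weak module, and the graded dual $M'$ is a submodule (cf.\ \cite{FHL}, \cite{Li}, and \cite{AL} for the sign). The proof uses only formal identities with integer coefficients, so it is valid over $\cO$ and over $\F$ (cf.\ \cite{LM}).

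\begin{lemma}\label{C2}
If $A$ has regular reduction, then $A_n\subset C_2(A)$ for large $n$.
\end{lemma}
{\em Proof.} We follow \cite{Li}, but avoid the use of $L(0)$. Let $P\subset\bar A^*$ be the weak module just described, and let $S\subset P$ be an irreducible ordinary submodule. The homogeneous components of the inclusion are homomorphisms $S\to\bar A'$. A nonzero component is injective. Its image contains $\bar A_0^*$, because $\vac$ generates $\bar A$. This determines its degree, so there is only one nonzero component and $S\subset\bar A'$.

By regularity, $P=\bar A'$. Every functional vanishing on $C_2(\bar A)$ belongs to $P$. Hence $\bar A/C_2(\bar A)$ is finite-dimensional. Now apply Nakayama's lemma in each degree. \qed

\begin{proposition}\label{bounded}
Assume that $V$ has a model at $p$ with regular reduction. Let $\cY,\cY'$ be intertwining operators among irreducible $V$--modules, and let all vectors below be homogeneous.
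\begin{enumerate}
\item If $\la w',\cY'(w_1,1)\cY(w_2,z)w_3\ra=Cz^s\sum_{n\ge0}u_nz^n$ with $C\ne0$ and $u_n\in\Q$, then the numbers $\nu(u_n)$ are bounded below.
\item If $\la w',\cY'(w_1,z)w_2\ra=Cz^s$ with $C\ne0$ and $s\in\Q$, then $s\in R$.
\end{enumerate}
\end{proposition}
{\em Proof.} In each irreducible module $W$ choose a nonzero homogeneous vector, and let $M\subset W$ be the $A$--module which it generates. By Lemmas \ref{C2} and \ref{finite}, the components of $M$ are finitely generated over $\cO$, hence free. Since $V$ is regular, the surjection $M\otimes_\cO\C\to W$ has a graded splitting $\sigma$.

The module $M\otimes_\cO\F$ is cyclic and completely reducible, so it has finite length. Its graded dual is therefore finitely generated. By Nakayama's lemma $M'$ is finitely generated over $A$. Thus Lemma \ref{finite} applies to both $M$ and $M'$.

Let $\cY$ have type $\binom{W_3}{W_1\,W_2}$, and set
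$$\phi(\xi,y_1,y_2)=\la\xi,\sigma\cY(y_1,1)y_2\ra,\qquad \xi\in M_3',\quad y_i\in M_i .$$
If the total degree of the arguments is large, one of them is a sum of terms $a_{-n}y$ with $n\ge1$ and $\wt a>0$. Removing $a_{-n}$ lowers the degree by at least $\wt a$. The iterate or commutator formula moves this mode to the other two arguments, with integer coefficients. There it acts by modes $b_i$ with $i\ge0$, $b\in A$, $\wt b\le\wt a$, or by operators of negative degree. These raise the degree by less than $\wt a$.

By induction on the total degree, all values of $\phi$ lie in a finitely generated $\cO$--module $B\subset\C$. In other words, the coefficients of $\cY(M_1,z)M_2$ lie in $BM_3$. Applying this twice, we find that the $u_n$ in (1) lie in a finitely generated $\cO$--submodule of $\C$. A $K$--linear projection $\C\to K$ now gives (1).

For (2), take $w_3=\vac$ and $\cY(w_2,z)\vac=e^{zL(-1)}w_2$. The function in (1) is then $C(1-z)^s$. If $\nu(s)<0$, then $\nu\binom sn\le n\nu(s)$ is unbounded below. \qed

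\medskip
The next lemma is a calculation of the kind made in \cite{Ch} and \cite{FGM}. We need it for small primes as well.

\begin{lemma}\label{hyper}
Assume that $p\nmid\kappa$ and $p\equiv a\pmod\kappa$, where $2\le a\le\kappa-2$. Write ${}_2F_1(\frac1\kappa,\frac{a+1}\kappa;\frac a\kappa;z)=\sum u_nz^n$. Then $\nu(u_n)$ is unbounded below.
\end{lemma}
{\em Proof.} For $0<b<\kappa$ define $0<b_r<\kappa$ by $p^rb_r\equiv b\pmod\kappa$. The least $i\ge0$ with $p^r\mid b+i\kappa$ is $(p^rb_r-b)/\kappa$. So the number of such $i<n$ is $\lfloor n/p^r\rfloor$, increased by $1$ when the fractional part of $n/p^r$ exceeds $b_r/\kappa$. Therefore
$$\nu(u_n)=\sum_{r\ge1}\varphi_r(n/p^r).$$
Here $\varphi_r$ is the right-continuous step function on $\mathbb R/\Z$ with $\varphi_r(0)=0$ which jumps by $+1$ at $b_r/\kappa$ for $b=1,a+1$, and by $-1$ at $a_r/\kappa$ and at $0$. These four points are distinct, and $\varphi_r\le2$.

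Call an open arc between consecutive jumps a \emph{valley} if it starts at a downward jump and ends at an upward jump. The cyclic order of the jumps is $(+,-,+,-)$ or $(+,+,-,-)$. In both cases $\varphi_r$ equals its minimum on every valley. This minimum is at most $0$. It is $-1$ for the infinitely many $r$ with $p^r\equiv p\pmod\kappa$, since then $a_r=1$.

Multiplication by $p$ sends the jumps of $\varphi_{r+1}$ to jumps of $\varphi_r$ of the same sign. So the image of a valley contains a valley. Fix $r_0$ with $p^{r_0}>\kappa$. Given $r_1>r_0$, choose successively valleys $I_{r_1},\dots,I_{r_0}$ of $\varphi_{r_1},\dots,\varphi_{r_0}$ with $pI_{r+1}\supset I_r$. The arc $I_{r_0}$ contains a multiple of $p^{-r_0}$. Lifting this point, we get $0\le n<p^{r_1}$ with $n/p^r\in I_r$ for $r_0\le r\le r_1$. The terms with $r\ge r_0+r_1$ vanish, so
$$\nu(u_n)\le4r_0+\sum_{r=r_0}^{r_1}\min\varphi_r .$$
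The right side tends to $-\infty$ as $r_1\to\infty$. \qed

\begin{theorem}\label{necessary}
If some model of $D_{m,k}$ at $p$ has regular reduction, then {\rm(\ref{good})} holds.
\end{theorem}
{\em Proof.} The lattice algebra $D_{1,k}=F_{k+2}$ has a three-point function with exponent $\frac1{k+2}$. So Proposition \ref{bounded}(2) settles the case $m=1$. Let $m\ge2$.

For $k>0$, the algebra $D_{m,k}$ is the commutant in $L(m,0)\otimes F_k$ of the Heisenberg vector $J=kh-2\beta$, which has norm $2k(mk+2)$. The $J$--vacuum vectors of a given $J(0)$--eigenvalue in $L(m,j)\otimes F_k$ form an irreducible $D_{m,k}$--module. (This is the complex case of the decomposition in Section \ref{general}, which does not use the present section.) On these vectors, an affine intertwining operator tensored with the vertex operator of $F_k$ is the product of a $D_{m,k}$--intertwining operator and a Heisenberg one.

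Let $w_i$ be top level vectors of affine modules, with $h(0)w_i=c_iw_i$. It follows that the $D_{m,k}$--correlation function of the $w_i\otimes\vac$ is the affine one multiplied by
$$\prod_{i<l}(z_i-z_l)^{-\theta c_ic_l},\qquad\theta=\frac k{2(mk+2)} .$$
This also holds for $k=0$.

Let $x_+$ and $x_-=f(0)x_+$ span the top level of $L(m,1)$, and let $1\le j\le m-1$. By \cite{TK}, the Clebsch--Gordan projections extend to intertwining operators $L(m,1)\times L(m,j)\to L(m,j\pm1)$. Their exponents are $\frac j{2\kappa}$ and $-\frac{j+2}{2\kappa}$, and both projections are nonzero on $x_-\otimes v_j$. Proposition \ref{bounded}(2) gives $\frac{j+1}\kappa\in R$. Taking $j=1$, and also $j=2$ if $m\ge3$, we get $p\nmid\kappa$. The vectors $x_\mp\otimes x_+$, with target $L(m,2)$, give
\begin{equation}\label{theta}
\frac1{2\kappa}\pm\theta\in R .
\end{equation}

Next consider the affine functions
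$$\psi_\pm(z)=\la v_j',\Phi'(x_\mp,1)\Phi(x_\pm,z)v_j\ra$$
with intermediate module $L(m,j+1)$, where $v_j'$ is dual to $v_j$. The Knizhnik--Zamolodchikov equations (cf.\ \cite{TK}) read
$$\kappa\psi_+'=\frac{j\psi_+}{2z}+\frac{2\psi_--\psi_+}{2(z-1)},\qquad
\kappa\psi_-'=-\frac{(j+2)\psi_-+2\psi_+}{2z}+\frac{2\psi_+-\psi_-}{2(z-1)} .$$
Eliminating $\psi_-$, we obtain
$$\psi_+(z)=Cz^{j/2\kappa}(1-z)^{1/2\kappa}\,{}_2F_1\Big(\frac1\kappa,\frac{j+2}\kappa;\frac{j+1}\kappa;z\Big),\qquad C\ne0 .$$
In the corresponding function for $D_{m,k}$, the factor $1-z$ has exponent $\frac1{2\kappa}+\theta$. By (\ref{theta}) this power is a unit of $R[[z]]$. So Proposition \ref{bounded}(1) shows that the hypergeometric series has bounded coefficients whenever $2\le j+1\le\kappa-2$. By Lemma \ref{hyper}, $p\equiv\pm1\pmod\kappa$.

In particular $p$ is odd. By (\ref{theta}), $\frac k{mk+2}\in R$, and therefore $\frac2{mk+2}=1-\frac{mk}{mk+2}\in R$. Thus $p\nmid mk+2$. \qed

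\section{The contravariant form on $\Delta_j$}\label{weyl}

In this section and the next we assume that $m\ge2$ and $p\equiv\pm1\pmod\kappa$. Then $p$ is odd and $p>m$. Let $\lambda$ be the highest weight of $\Delta_j$, let $W$ be the affine Weyl group, and let $\delta$ be the null root.

We shall prove that $\Delta_j$ is unimodular by an affine version of Jantzen's sum formula (cf.\ \cite{J}). In finite type, that formula was derived from Euler characteristics in \cite{AK} and from analytic torsion in \cite{KK}. We first need a vanishing theorem. The idea of pairing thick and thin Demazure modules comes from \cite{CK}.

We use the following results of Kashiwara (\cite[\S5]{K1}, \cite[\S\S3, 4]{K2}, \cite[\S8.2]{K3}). Take an irreducible integrable highest or lowest weight module with its global basis. Let $u$ be an extremal basis vector with $e_iu=0$, and let $u'$ be the other end of its $i$--string.
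\begin{itemize}
\item[(K1)] Both $\U u$ and $\U u'$ are $R$--spans of subsets of the basis. The first subset is a union of $i$--strings. The second meets each of these strings either in the whole string or in its lowest element alone.
\item[(K2)] The $i$--strings of length at least $n$ span a submodule for the divided powers of $e_i$ and $f_i$. Modulo longer strings, each string spans a Weyl module for $SL_2$.
\end{itemize}

\begin{proposition}\label{kempf}
If $\mu<\lambda$ is dominant, then $\Tor_\bullet^{\U}(R,\Delta_j)_\mu=0$.
\end{proposition}
{\em Proof.} Write $H(N)$ for the weight zero part of $\Tor^{\U}_\bullet(R,N)$. For the modules below, the normalized bar complex is finite and $R$--free in each weight. So the vanishing of $H(N)$ can be checked modulo $p$.

For $w\in W$ let $A_w=\U v_{w\lambda}\subset\Delta_j$. Let $B_w=\U v_{-w\mu}$, taken in the module of lowest weight $-\mu$. We must show that $H(A_1\otimes B_1)=0$.

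\emph{Step 1. $H(A_w\otimes B_w)$ does not depend on $w$.} Let $w'=s_iw>w$. We claim that both inclusions
$$A_w\otimes B_w\subset A_w\otimes B_{w'}\supset A_{w'}\otimes B_{w'}$$
induce isomorphisms on $H$. Each cokernel has the form $N\otimes Q$, where $N$ is stable under the $i$--th copy of $SL_2$ and $Q=\U u/\U u'$ is as in (K1).

Let $\U'$ be the intersection of $\U$ with the enveloping algebra of the sum of the negative root spaces other than that of $f_i$. It is stable under the adjoint action of $SL_2$. By (\ref{PBW}), $\U$ is the smash product of $\U'$ and the divided power algebra $\U_i$ of $f_i$.

Reduce modulo $p$, and filter $Q$ by the coefficient of $\alpha_{1-i}$ in the weight and then by string length. Only finitely many steps contribute to weight zero. By (K1) and (K2), we may assume that $\U'$ acts trivially on $Q$ and that $Q$ is an $SL_2$ Weyl module modulo its lowest weight line. By the Hochschild--Serre spectral sequence, it suffices to prove that
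$$\Tor^{\U_i}_\bullet(\F_p,C\otimes Q)_0=0,\qquad C=\Tor_r^{\U'}(\F_p,N).$$
The bar complex shows that $C$ is a direct sum of finite-dimensional $SL_2$--modules, so we may assume that $\dim C<\infty$.

The group in question is dual to a summand of $H^\bullet(B,C^*\otimes Q^*)$, where $B\subset SL_2$ is the lower Borel subgroup. Now $Q^*$ is the kernel of the evaluation map $\operatorname{ind}_B^{SL_2}(n)\to n$ for some $n\ge0$. Kempf's vanishing theorem and the tensor identity give $R^\bullet\operatorname{ind}_B^{SL_2}(C^*\otimes Q^*)=0$. Hence the $B$--cohomology vanishes (\cite[I.4.5, I.4.8, II.4.5]{J}). This proves the claim.

\emph{Step 2. A choice of $w$.} Let $w$ be the translation by $t\alpha_1$, $t\in\Z$, and let $j'=\mu(h(0))$. All weights of $A_w\otimes B_w$ are at most
$$w(\lambda-\mu)=\lambda-\mu-t(j-j')\delta .$$
If $j\ne j'$, choose $t$ so that this is not a sum of positive roots or zero. Then $H(A_w\otimes B_w)=0$.

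There remains the case $\mu=\lambda-n\delta$, $n>0$. Here only the weights within height $2n$ of the top matter. Let $t$ be large. The vector $u=v_{w\lambda}$ has $h(0)$--eigenvalue $q=j+2tm$. It is killed by $e(r)$ for $r\ge-2t$ and by $h(r)$ for $r>0$. Fix a finite set of distinct monomials
$$f(r_1)\cdots f(r_s)h(-l_1)\cdots h(-l_d)u,\qquad r_i\in\Z,\quad l_i>0,$$
with given $s$. For large $t$, their Gram matrix is a polynomial in $q$ of degree at most $s$. The coefficient of $q^s$ comes from bracketing every $f(r)$ with an $e(-r)$, so it is a positive diagonal matrix. The monomials are therefore independent for large $t$.

By (\ref{PBW}), $A_w$ agrees with $\U\otimes_{\U_e}R$ in the relevant range of weights. Applying the Chevalley involution to the same statement for $\mu$, we see that $B_w=\U_ev_{-w\mu}$ is free over $\U_e$ in that range. By the tensor identity, $A_w\otimes B_w$ agrees there with a free $\U$--module on one generator of weight $n\delta\ne0$. So again $H(A_w\otimes B_w)=0$. \qed

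\begin{theorem}\label{unimod}
For $0\le j\le m$ the contravariant form on $\Delta_j$ is unimodular. Consequently $L_j=\Delta_j\otimes\F$ is an irreducible $D_{m,0}(\F)$--module.
\end{theorem}
{\em Proof.} For a lattice $P$ let $g(P)$ be the valuation of its Gram determinant. The numbers $g((\Delta_j)_\mu)$ are nonnegative and $W$--invariant. Suppose that one of them is positive, and choose $\mu$ maximal with this property. Then $\mu$ is dominant and $\mu<\lambda$.

Let $C_\bullet=(\bigwedge^\bullet\n\otimes\Delta_j)_\mu$ be the Chevalley--Eilenberg complex. Make the basis of $\n$ orthogonal, with norm $1$ for $e(-n),f(-n)$ and norm $2$ for $h(-n)$. Then $\n$ is unimodular, so
$$g((\Delta_j)_\mu)=\sum_i(-1)^ig(C_i).$$
By \cite[\S3.4]{Ku}, the Laplacian $\partial\partial^*+\partial^*\partial$ acts on $C_\bullet\otimes\Q$ by the positive integer
$$c=\tfrac12\big(|\lambda+\rho|^2-|\mu+\rho|^2\big).$$
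Let $Z_i\supset\partial C_{i+1}$ be the cycles and boundaries, and let $b_i$ be their common rank. On the orthogonal complement of the cycles, $\partial$ multiplies the form by $c$. Hence
\begin{align*}
g(C_i)&=g(Z_i)+g(\partial C_i)-b_{i-1}\nu(c),\\
g(\partial C_{i+1})&=g(Z_i)+2\operatorname{length}H_i(C).
\end{align*}
With $\chi=\sum(-1)^i\operatorname{length}H_i(C)$, this gives
\begin{equation}\label{torsion}
g((\Delta_j)_\mu)=\nu(c)\sum_i(-1)^ib_i-2\chi .
\end{equation}

Put $\Pi=\prod_{\alpha>0}(1-e^{-\alpha})$ and
$$\Theta=\Pi\ch\Delta_j=\sum_{w\in W}\sgn(w)e^{w(\lambda+\rho)-\rho}.$$
Since $\sum(-1)^ib_i=-\sum(-1)^ii\operatorname{rank}C_i$, this number is the coefficient of $e^\mu$ in $\Theta\sum_{\alpha>0,\,N\ge1}e^{-N\alpha}$.

To compute $\chi$, replace $\Delta_j$ by its normalized bar resolution $\U\otimes T_\bullet$. Here $\sum(-1)^i\ch T_i=\Theta$. The augmentation maps $\bigwedge^\bullet\n\otimes\U\otimes T_\bullet$ onto $T_\bullet$, which is acyclic in weight $\mu$ by Proposition \ref{kempf}. The kernel is filtered by the complexes $(\bigwedge^\bullet\n\otimes\U)_{<0}\otimes T_i$.

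The Koszul complex $(\bigwedge^\bullet\n\otimes U(\n))_{<0}$ is acyclic over $R$. So the alternating lengths of the homology of $(\bigwedge^\bullet\n\otimes\U)_{<0}$ have the generating function
$$\Pi\sum_\eta\operatorname{length}\big(\U/U(\n)\big)_\eta\,e^\eta .$$
This expression is additive over the tensor factors in (\ref{PBW}). A real root $\alpha$ contributes
$$(1-e^{-\alpha})\sum_N\nu(N!)e^{-N\alpha}=\sum_N\nu(N)e^{-N\alpha}.$$
By Newton's identities, $h(-r)$ is $r$ times the $r$--th generator of $\U_h$, plus a polynomial in the earlier ones. So $\U_h$ contributes
$$\sum_{r,N}\nu(r)e^{-rN\delta}=\sum_{r,N}\nu(N)e^{-rN\delta}.$$
Thus $\chi$ is the coefficient of $e^\mu$ in $\Theta\sum_{\alpha>0,\,N\ge1}\nu(N)e^{-N\alpha}$, and (\ref{torsion}) becomes
\begin{equation}\label{sum}
g((\Delta_j)_\mu)=\sum_{w(\lambda+\rho)=\mu+\rho+N\alpha}\sgn(w)\,\nu(c/N^2).
\end{equation}

An imaginary root occurs in (\ref{sum}) only if $w=1$ and $\mu=\lambda-n\delta$. Then $c=n\kappa$, and these terms add up to $\sum_{N\mid n}\nu(n\kappa/N^2)=0$.

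For the real roots, let $a$ and $b$ be the values of $\lambda+\rho$ and $\mu+\rho$ on $h(0)$. Put $r=\frac{a-b}2$ and $s=\frac{a+b}2$. For $\alpha=\varepsilon\alpha_1+n\delta$ with $\varepsilon=\pm1$, set
$$x=\varepsilon N,\qquad y=\varepsilon\big(N+(\mu+\rho,\alpha)\big)=x+b+\varepsilon n\kappa .$$
This identifies the pairs $(\alpha,N)$ with the pairs of integers of equal sign satisfying $0<|x|<|y|$ and $y-x\equiv b\pmod\kappa$. The weight $\mu+\rho+N\alpha$ equals $w(\lambda+\rho)$ with $\sgn(w)=\pm1$ exactly when $xy=c$ and $b+2x\equiv\pm a\pmod{2\kappa}$. For the plus sign this means $(x,y)\equiv(r,s)$ modulo $\kappa$, and for the minus sign $(x,y)\equiv(-s,-r)$. In the second case replace $(x,y)$ by $(-y,-x)$. We arrive at
$$g((\Delta_j)_\mu)=\sum_{\substack{xy=c\\ (x,y)\equiv(r,s)\bmod\kappa}}\nu(y/x).$$

Choose $\varpi=\pm p$ with $\varpi\equiv1\pmod\kappa$. The involution
$$(\varpi^ix_0,\varpi^ly_0)\mapsto(\varpi^lx_0,\varpi^iy_0),\qquad p\nmid x_0y_0,$$
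preserves the range of summation and changes the sign of each term. So the sum is zero, a contradiction. The last assertion follows from Lemmas \ref{gen} and \ref{irr}. \qed

\section{Regularity of the vertex algebra $D_{m,0}(\F)$}\label{affine}

A weak $D_{m,0}(\F)$--module comes with neither a grading nor an action of divided powers. We therefore work with the Lie algebra $\widehat{sl_2}(\F)$ at level $m$ and the relations
\begin{equation}\label{rel}
x(z)^{m+1}=0,\qquad x(z)^m\partial x(z)=0,\qquad{:}h(z)x(z)^m{:}=\pm\partial\big(x(z)^m\big),
\end{equation}
where the sign is $+$ for $x=e$ and $-$ for $x=f$. By (\ref{LP}), the corresponding identities between vectors hold in $D_{m,0}(\Z)$. So (\ref{rel}) holds in every weak module. For $l\in\Z$ and $0\le b\le m$, the first two relations give
\begin{equation}\label{straight}
\sum_{n_0+\dots+n_m=(m+1)l+b}(l+1-n_0)\,x(n_0)\cdots x(n_m)=0 .
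\end{equation}
Here $x(l)^{m+1-b}x(l+1)^b$ has the nonzero coefficient $\binom mb$, and every other monomial has a larger value of $\sum n_i^2$.

The relations (\ref{rel}) are preserved by the spectral flow
\begin{equation}\label{flow}
e(n)\mapsto e(n+1),\quad f(n)\mapsto f(n-1),\quad h(n)\mapsto h(n)+m\delta_{n,0},
\end{equation}
and by the anti-involution $e(n)\leftrightarrow f(-n)$, $h(n)\leftrightarrow h(-n)$. Call a vector \emph{singular} if it is killed by $e(n)$, $n\ge0$, and by $f(n)$, $n\ge1$.

\begin{lemma}\label{sing}
In a smooth module satisfying {\rm(\ref{rel})}, the operator $h(0)$ is diagonalizable on the singular vectors, with eigenvalues in $\{0,\dots,m\}$. If $v$ is singular with eigenvalue $j$, then $f(0)^{j+1}v=0$.
\end{lemma}
{\em Proof.} Let $v$ be singular. By (\ref{straight}), $f(0)^{m+1}v=0$ and $f(0)^mf(-1)v=0$. Applying $e(1)$ to the second equation gives $f(0)^m(h(0)-m)v=0$. Applying $e(0)^m$ then gives $m!\prod_{i=0}^m(h(0)-i)v=0$. This proves the first assertion, since $p>m$.

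Let $v\ne0$ have eigenvalue $j$, and let $b\le m$ be maximal with $f(0)^bv\ne0$. If $b<m$, then $e(0)f(0)^{b+1}v=0$ gives $(b+1)(j-b)=0$, so $j=b$. If $b=m$, then $f(0)^m(h(0)-m)v=0$ gives $j=m$. \qed

\begin{lemma}\label{hw}
In a smooth bigraded module $M$ satisfying {\rm(\ref{rel})}, a nonzero bihomogeneous singular vector $v$ with eigenvalue $j$ generates a copy of $L_j$.
\end{lemma}
{\em Proof.} Put $a_s=j$ for even $s$ and $a_s=m-j$ for odd $s$. Define $u_0=v$ and $u_{s+1}=f(-s)^{a_s}u_s$. By Lemma \ref{sing} and induction, $u_s$ is singular with eigenvalue $a_s$ for the action twisted $s$ times by (\ref{flow}). Moreover,
\begin{equation}\label{chain}
e(s)^{a_s}u_{s+1}=(a_s!)^2u_s,\qquad e(s)^{a_s+1}u_{s+1}=0 .
\end{equation}
In particular, the leading coefficient of $e(z)^mu_{s+2}$ is a nonzero multiple of $u_s$.

Let $P_s$ be the space generated from $u_s$ by all $e(n)$, and let $P$ be the increasing union of the $P_s$. We claim that $P$ is a submodule. It is stable under $h(n)$, $n\ge0$. For $n>0$, the map $\eta_n:P\to M/P$ induced by $h(-n)$ commutes with all $e(r)$. The third relation in (\ref{rel}) gives
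$$\sum_{n\ge1}z^{n-1}\eta_n\big(e(z)^mu_{s+2}\big)=0 .$$
If $\eta_1=\dots=\eta_{n-1}=0$, the leading coefficient shows that $\eta_n(u_s)=0$ for all $s$, and so $\eta_n=0$. Thus $P$ is stable under all $h(n)$. Since $f(1)u_s=0$, it is stable under $f(1)$, and hence under $f(n)=-\frac12[h(n-1),f(1)]$.

By (\ref{straight}) and (\ref{chain}), $P_{s+1}$ is spanned by the monomials
$$\prod_{n\le s}e(n)^{b_n}\,u_{s+1},\qquad b_s\le a_s,\quad b_{n-1}+b_n\le m .$$
The rewriting terminates because each bidegree contains finitely many monomials. In characteristic zero, the same monomials are linearly independent in $L(m,j)$. This is the basis theorem for principal subspaces (\cite{LP}, \cite{FS}), transported by (\ref{flow}). So each bihomogeneous component of $P$ has dimension at most that of the corresponding component of $L_j$.

On the other hand, $P$ is a nonzero bigraded quotient of the Verma module for $\widehat{sl_2}(\F)$. By Theorem \ref{unimod}, the irreducible bigraded quotient of that Verma module is $L_j$. Hence $P\cong L_j$. \qed

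\begin{theorem}\label{aff}
The vertex algebra $D_{m,0}(\F)$ is regular. Its inequivalent irreducible modules are $L_0,\dots,L_m$.
\end{theorem}
{\em Proof.} Modulo $C_2$, the algebra is commutative and generated by the nilpotent elements $e$, $f$, $e+h-f$ of $sl_2$. Their $(m+1)$--st powers vanish already in $D_{m,0}(\Z)$. So Lemma \ref{finite} applies.

Any weak module $N$ is a quotient of the bigraded module $N\otimes\F[q^{\pm1},y^{\pm1}]$, where $q$ and $y$ record the degree and the charge of the modes. It is therefore enough to decompose a bigraded ordinary module $M$.

Let $M^0$ be the component of lowest degree and, within that degree, of greatest charge. It consists of singular vectors. By Lemmas \ref{sing} and \ref{hw}, it generates a direct sum $S$ of modules $L_j$. The graded dual of $M$, formed with the anti-involution above, also satisfies (\ref{rel}). So $(M^0)^*$ generates a similar direct sum $\tilde S$.

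Both $S$ and $M/\tilde S^\perp$ are direct sums of irreducible modules generated in the bidegree of $M^0$. The natural map between them is bijective in that bidegree, so it is an isomorphism. Thus $M=S\oplus\tilde S^\perp$. Repeating the argument with $\tilde S^\perp$, we exhaust $M$. The modules $L_j$ are distinguished by the eigenvalue of $h(0)$ on their singular vectors. \qed

\section{Regularity of the vertex superalgebra $D_{m,k}(\F)$}\label{general}

We begin with $m=1$, where $p=2$ is allowed.

\begin{proposition}\label{lattice}
If $p\nmid n=k+2$, then $D_{1,k}(\F)=F_n(\F)$ is regular and has $n$ irreducible modules.
\end{proposition}
{\em Proof.} On a weak $F_1(\F)$--module, the modes of $X$ and $Y$ satisfy the Clifford relations. The equations $X_r^2=Y_r^2=0$ follow from $X_{-1}X=Y_{-1}Y=0$, also when $p=2$. Every vector is killed by all sufficiently high modes, and finitely many conjugate pairs of modes generate a matrix algebra. So the module is a direct sum of copies of $F_1(\F)$.

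By Proposition \ref{subq}, every weak $F_n(\F)$--module is a subquotient of a direct sum of copies of $V_{\Z^n}(\F)$, on which $X$ acts as $e_\gamma$, $\gamma=(1,\dots,1)$. Since $R^n=R\gamma\oplus\gamma^\perp$, this is a direct sum of copies of the modules
$$\bigoplus_{i\in\Z}\pi(\gamma)\otimes\F e_\gamma^ie_y,\qquad y\in\Z^n .$$
They are irreducible by Lemmas \ref{fock} and \ref{irr}. By Lemma \ref{fock}(3), they are classified by the residue of $\la y,\gamma\ra$ modulo $n$. \qed

\medskip
Now let $m\ge2$ and $k\ge1$, and assume (\ref{good}). We shall decompose $\Delta_j\otimes V_{\Z^k}(R)$. By Lemma \ref{fock},
$$\Delta_j=\pi(h)\otimes\Omega_j,\qquad\Omega_j=\bigoplus_{i\in\Z}\Omega_j^i,$$
where $h(0)=j+2i$ on $\Omega_j^i$. The lattice $\Omega_j$ is unimodular by Theorem \ref{unimod}. As in \cite{LP}, define $Z^\pm(z)$ by
\begin{align*}
e(z)&=E^-(h/m,z)Z^+(z)E^+(h/m,z),\\
f(z)&=E^-(-h/m,z)Z^-(z)E^+(-h/m,z).
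\end{align*}
These operators commute with $h(n)$, $n\ne0$, and preserve $\Omega_j$. By Lemma \ref{gen}, their modes generate $\Omega_j$ from $v_j$.

The vector $\gamma=h+m\beta$ has norm $m(mk+2)$, which is a unit. So $Rh\oplus R^k=R\gamma\oplus\gamma^\perp$, and
\begin{equation}\label{dec}
\Delta_j\otimes V_{\Z^k}(R)=\pi(\gamma^\perp)\otimes\bigoplus_{y\in\Z^k}\Big(\bigoplus_{i\in\Z}\pi(\gamma)\otimes\Omega_j^i\otimes e_\beta^ie_y\Big).
\end{equation}
Put $s=\la y,\beta\ra$. On the $i$--th summand in the bracket,
\begin{equation}\label{action}
\begin{aligned}
X(z)&=E^-(\gamma/m,z)E^+(\gamma/m,z)Z^+(z)\,e_\beta\,z^{s+ki},\\
Y(z)&=E^-(-\gamma/m,z)E^+(-\gamma/m,z)Z^-(z)\,e_\beta^{-1}z^{-s-ki}.
\end{aligned}
\end{equation}
So the bracket is a $D_{m,k}(R)$--module which depends only on $j$ and $s$. Let $M_{j,s}$ be its base change to $\F$. Define a permutation of $\{0,\dots,m\}\times\Z$ by
$$\tau(j,s)=\big(m-j,\ s+1+k(m-j)\big).$$

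\begin{proposition}\label{modules}
The modules $M_{j,s}$ are ordinary and irreducible. Two of them are isomorphic if and only if their labels lie in the same $\tau$--orbit.
\end{proposition}
{\em Proof.} The modules are ordinary by (\ref{dec}). The algebra $D_{m,k}(R)$ contains
$$\frac1{m!}X_{-(m-1)k-1}\cdots X_{-k-1}X_{-1}\vac=\frac{e(-1)^m}{m!}\vac\otimes e_\beta^m,$$
and the analogous vector for $Y$. By (\ref{LP}), their vertex operators on $M_{j,s}$ have the form $G^\pm(z)$ of Lemma \ref{fock}(3), with $c=j+2i+m(s+ki)$ on the $i$--th summand.

Let $S$ be the submodule generated by $w=v_j\otimes e_y$. If $S$ contains a vector $u$ of $\Omega_j^i\otimes\F$, it contains $\pi(\gamma)\otimes u$. By (\ref{action}) and induction on the power of $z$, it then contains every coefficient of $Z^\pm(z)u$. Hence $S=M_{j,s}$. The contravariant form is nondegenerate on $M_{j,s}$, so this module is irreducible by Lemma \ref{irr}.

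The spectral flow gives a bijection $\psi:\Delta_j\to\Delta_{m-j}$ which sends $e(-1)^{m-j}v_j$ to $v_{m-j}$. It commutes with $h(n)$, $n\ne0$, and satisfies $\psi Z^\pm(z)=z^{\pm1}Z^\pm(z)\psi$. It lowers the index $i$ by $m-j$. By (\ref{action}), it induces an isomorphism $M_{j,s}\cong M_{\tau(j,s)}$, under which the number $s+ki$ increases by $1$.

Conversely, suppose that $M_{j,s}\cong M_{j',s'}$. By Lemma \ref{fock}(3), the image of $w$ is a vector $u\in\Omega_{j'}^i\otimes\F$ with
$$j'+2i+m(s'+ki)=j+ms .$$
After applying a power of $\tau$ to $(j',s')$, we may assume that $s'+ki=s$. The conditions $X(z)w=O(z^s)$ and $Y(z)w=O(z^{-s-1})$ then say that $u$ is singular in $L_{j'}$. So $i=0$, and $(j',s')=(j,s)$. \qed

\begin{theorem}\label{main}
Let $m\ge1$ and $k\ge0$ be integers, and let $\F$ be any field of characteristic $p$. The following are equivalent.
\begin{enumerate}
\item The vertex (super)algebra $D_{m,k}(\F)$ is regular.
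\item Some model of $D_{m,k}$ at $p$ has regular reduction.
\item $p\nmid mk+2$, and $p\equiv\pm1\pmod{m+2}$ if $m\ge2$.
\end{enumerate}
\end{theorem}
{\em Proof.} Since $D_{m,k}(R)$ is a model, (1) implies (2). By Theorem \ref{necessary}, (2) implies (3).

Assume (3). The case $m=1$ is Proposition \ref{lattice}, and the case $m\ge2$, $k=0$ is Theorem \ref{aff}. In the remaining cases, Proposition \ref{subq} and Theorem \ref{aff} show that every weak module is a subquotient of a direct sum of modules $L_j\otimes V_{\Z^k}(\F)$. By (\ref{dec}) and Proposition \ref{modules}, it is a direct sum of irreducible ordinary modules $M_{j,s}$. \qed

\begin{remark}
With $R$ replaced by $\Q$, Sections \ref{affine} and \ref{general} apply to every field of characteristic zero and recover the regularity theorem and the count of \cite{A}. Theorem \ref{main} concerns reductions of $D_{m,k}$. We make no claim about their proper quotients at the excluded primes.
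\end{remark}

Dirichlet's theorem on primes in arithmetic progressions gives the second part of the next statement.

\begin{corollary}
The $N=2$ minimal model $D_{m,1}$ has a model with regular reduction at $p$ if and only if $p\equiv\pm1\pmod{m+2}$. For every $k$, the algebra $D_{m,k}$ has such a model at all but finitely many primes if and only if $m\in\{1,2,4\}$.
\end{corollary}

\begin{corollary}
If $D_{m,k}(\F)$ is regular, the number of its inequivalent irreducible modules is $\frac12(m+1)(mk+2)$.
\end{corollary}
{\em Proof.} For $m=1$ or $k=0$ this was proved above. Otherwise the irreducible modules correspond to the $\tau$--orbits. Since $\tau^2(j,s)=(j,s+mk+2)$, the group generated by $\tau$ acts freely, and $\tau^2$ has $(m+1)(mk+2)$ orbits. Each $\tau$--orbit is the union of two of them. \qed

\begin{thebibliography}{CKLR}
\bibitem[A]{A} D. Adamovi\'c, Regularity of certain vertex operator algebras with two generators, arXiv:math/0111055.
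\bibitem[AL]{AL} C. Ai, X. Lin, On the unitary structures of vertex operator superalgebras, J. Algebra 487 (2017).
\bibitem[AK]{AK} H. H. Andersen, U. Kulkarni, Sum formulas for reductive algebraic groups, Adv. Math. 217 (2008).
\bibitem[B]{B} R. Borcherds, Vertex algebras, Kac--Moody algebras, and the Monster, Proc. Nat. Acad. Sci. USA 83 (1986).
\bibitem[BK]{BK} J. Brundan, A. Kleshchev, Cartan determinants and Shapovalov forms, arXiv:math/0111306.
\bibitem[Bu]{Bu} G. Buhl, A spanning set for VOA modules, J. Algebra 254 (2002).
\bibitem[CM]{CM} S. Carnahan, M. Miyamoto, Regularity of fixed-point vertex operator subalgebras, arXiv:1603.05645.
\bibitem[CK]{CK} I. Cherednik, S. Kato, Nonsymmetric Rogers--Ramanujan sums and thick Demazure modules, Adv. Math. 374 (2020).
\bibitem[Ch]{Ch} G. Christol, Fonctions hyperg\'eom\'etriques born\'ees, Groupe d'\'etude d'analyse ultram\'etrique 14 (1986/87).
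\bibitem[CKLR]{CKLR} T. Creutzig, S. Kanade, A. Linshaw, D. Ridout, Schur--Weyl duality for Heisenberg cosets, arXiv:1611.00305.
\bibitem[DKK]{DKK} C. De Concini, V. Kac, D. Kazhdan, Boson-fermion correspondence over $\Z$, in: Infinite-dimensional Lie algebras and groups, World Scientific, 1989.
\bibitem[DG]{DG} C. Dong, R. Griess, Integral forms in vertex operator algebras which are invariant under finite groups, J. Algebra 365 (2012).
\bibitem[DLM]{DLM} C. Dong, H. Li, G. Mason, Regularity of rational vertex operator algebras, Adv. Math. 132 (1997).
\bibitem[DR]{DR} C. Dong, L. Ren, Vertex operator algebras associated to the Virasoro algebra over an arbitrary field, Trans. Amer. Math. Soc. 368 (2016).
\bibitem[FST]{FST} B. Feigin, A. Semikhatov, I. Tipunin, Equivalence between chain categories of representations of affine $sl(2)$ and $N=2$ superconformal algebras, J. Math. Phys. 39 (1998).
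\bibitem[FS]{FS} B. Feigin, A. Stoyanovsky, Quasi-particles models for the representations of Lie algebras and geometry of flag manifold, arXiv:hep-th/9308079.
\bibitem[FGM]{FGM} C. Franc, T. Gannon, G. Mason, On unbounded denominators and hypergeometric series, J. Number Theory 192 (2018).
\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang, J. Lepowsky, On axiomatic approaches to vertex operator algebras and modules, Mem. Amer. Math. Soc. 104 (1993).
\bibitem[Ga]{Ga} H. Garland, The arithmetic theory of loop algebras, J. Algebra 53 (1978).
\bibitem[GL]{GL} R. Griess, C. H. Lam, Lattice vertex algebras over a field of positive characteristic: degenerate cases, arXiv:2607.28933.
\bibitem[G1]{G1} C. Griffin, Modular Zhu algebra theory and Virasoro vertex algebras, arXiv:2607.05584.
\bibitem[G2]{G2} C. Griffin, Conformal blocks for modular vertex algebras, arXiv:2609.38376.
\bibitem[H]{H} Y.-Z. Huang, Differential equations and intertwining operators, Commun. Contemp. Math. 7 (2005).
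\bibitem[J]{J} J. C. Jantzen, Representations of algebraic groups, 2nd ed., Amer. Math. Soc., 2003.
\bibitem[JLM]{JLM} X. Jiao, H. Li, Q. Mu, Modular Virasoro vertex algebras and affine vertex algebras, arXiv:1711.00985.
\bibitem[KK]{KK} C. Kaiser, K. K\"ohler, A fixed point formula of Lefschetz type in Arakelov geometry III, Invent. Math. 147 (2002).
\bibitem[K1]{K1} M. Kashiwara, Global crystal bases of quantum groups, Duke Math. J. 69 (1993).
\bibitem[K2]{K2} M. Kashiwara, The crystal base and Littelmann's refined Demazure character formula, Duke Math. J. 71 (1993).
\bibitem[K3]{K3} M. Kashiwara, Crystal bases of modified quantized enveloping algebra, Duke Math. J. 73 (1994).
\bibitem[Ku]{Ku} S. Kumar, Kac--Moody groups, their flag varieties and representation theory, Birkh\"auser, 2002.
\bibitem[La]{La} C.-J. Lai, On Weyl modules over affine Lie algebras in prime characteristic, arXiv:1310.3696.
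\bibitem[LP]{LP} J. Lepowsky, M. Primc, Structure of the standard modules for the affine Lie algebra $A_1^{(1)}$, Contemp. Math. 46 (1985).
\bibitem[Li]{Li} H. Li, Some finiteness properties of regular vertex operator algebras, J. Algebra 212 (1999).
\bibitem[LM]{LM} H. Li, Q. Mu, Symmetric invariant bilinear forms on modular vertex algebras, J. Algebra 513 (2018).
\bibitem[Mc1]{Mc1} R. McRae, On integral forms for vertex algebras associated with affine Lie algebras and lattices, J. Pure Appl. Algebra 219 (2015).
\bibitem[Mc2]{Mc2} R. McRae, Intertwining operators among modules for affine Lie algebra and lattice vertex operator algebras which respect integral forms, J. Pure Appl. Algebra 219 (2015).
\bibitem[Mc3]{Mc3} R. McRae, On rationality for $C_2$-cofinite vertex operator algebras, arXiv:2108.01898.
\bibitem[Mi]{Mi} D. Mitzman, Integral bases for affine Lie algebras and their universal enveloping algebras, Contemp. Math. 40 (1985).
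\bibitem[MZ]{MZ} Q. Mu, H. Zhao, Lattice vertex algebras of type ADE over fields of prime characteristic and their representations, arXiv:2608.20706.
\bibitem[TK]{TK} A. Tsuchiya, Y. Kanie, Vertex operators in conformal field theory on $\mathbb P^1$ and monodromy representations of braid group, Adv. Stud. Pure Math. 16 (1988).
\end{thebibliography}
\end{document}
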